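# Traces for Nondeterminism, Probability, and Termination: A Short Proof of the Global/Local Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Sokolova and Vignudelli define the may-must trace semantics of a nondeterministic probabilistic system by determinisation. They prove that it assigns to each word the interval between the least and the greatest probability of that word over all resolutions. We give a proof of this theorem by backward induction, consisting of three one-line induction steps. It uses no algebraic presentation and no gluing of resolutions, and it produces two deterministic resolutions that attain all the bounds. We also give short proofs of the accompanying results on may and must traces, including the presentation by convex semilattices on which their definition rests.

## 1. Introduction

A system that makes both nondeterministic and probabilistic choices performs a word with a range of probabilities. There are two ways to describe this range. In the *local view*, a scheduler removes the nondeterminism, and one compares the probabilities of the word in the resulting systems, called resolutions. In the *global view*, the generalised powerset construction [SBBR10] turns the system into a deterministic automaton. Its states are convex sets of subdistributions, and its outputs are intervals.

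Bonchi, Sokolova and Vignudelli [BSV22] develop the global view and show that it agrees with the local one [BSV22, Theorem 8.4]. Their proof, the only one we know of, follows the system forwards. It introduces three reachability maps and relates them through three lemmas and three propositions. The longest step realises every reachable subdistribution by a resolution, assembled recursively from disjoint unions of other resolutions. That step also draws on the proof that convex semilattices present the monad of convex sets of distributions.

The theorem, however, concerns only the two endpoints of an interval, and these can be computed backwards without describing the reachable subdistributions. For the upper endpoint, put

$$u_\varepsilon(x)=1,\qquad u_{aw}(x)=\max_{x\xrightarrow{a}\Delta}\ \sum_{z}\Delta(z)\,u_w(z),$$

with value $0$ if $x$ has no $a$-transition. We check that:

1. the determinised system computes $u_w$, because the choices at different states are independent;
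2. no resolution exceeds $u_w$, because an average is at most a maximum;
3. the resolution that remembers the unread part of the word, and always takes a best transition, attains $u_w$.

The lower endpoint is symmetric.

The method is classical. Items 2 and 3 are the backward induction of finite-horizon dynamic programming [Bel57; Put94, Chapter 4], and Markov decision processes have been applied to probabilistic testing in [DGMZ07]. Item 1 is the familiar passage from convex sets of distributions to expectation transformers [MM05]. Backward recursions for determinised automata are treated in general in [KR16, RJL21]. Two further close works are [HHOS18], on the min and max semantics of convex automata, and [BDL14], which describes inductively the trace probabilities realised by resolutions. Our contribution is to show that these ideas prove the correspondence directly from its definitions.

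**Synopsis.** Section 2 describes the global semantics without categorical language, and Section 3 checks that this description is the definition of [BSV22] written out. Section 4 states and proves the correspondence (Theorem 4.2). Section 5, on which that proof does not depend, treats convex semilattices (Theorem 5.1) and the may and must semantics.

## 2. May-must traces, concretely

A *subdistribution* on a set $X$ is a finitely supported function $\Delta\colon X\to[0,1]$ of total mass at most $1$. Those of mass $1$ form the set $\mathcal DX$ of *distributions*. For $g\colon X\to\mathbb R$ and $f\colon X\to Y$ we write

$$\langle\Delta,g\rangle=\sum_x\Delta(x)g(x),\qquad (f_*\Delta)(y)=\sum_{x\in f^{-1}(y)}\Delta(x).$$

Thus $\langle\Delta,1\rangle$ is the mass of $\Delta$, and $\langle f_*\Delta,h\rangle=\langle\Delta,h\circ f\rangle$ for $h\colon Y\to\mathbb R$.

Let $MX$ consist of the convex hulls $\operatorname{conv}B$ of finite nonempty sets $B$ of subdistributions on $X$. A linear function such as $\langle\cdot,g\rangle$ attains its maximum and its minimum over $\operatorname{conv}B$ at points of $B$.

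A *nondeterministic probabilistic labelled transition system* (NPLTS) with labels in $A$ is a pair $(X,t)$, where $t(x)(a)$ is a finite subset of $\mathcal DX$ for all $x\in X$ and $a\in A$. The sets $X$ and $A$ are arbitrary. We represent termination by the zero subdistribution and define $\bar t(x)(a)\in MX$ by

$$\bar t(x)(a)=\begin{cases}\operatorname{conv}t(x)(a)&\text{if }t(x)(a)\neq\emptyset,\\ \{0\}&\text{otherwise.}\end{cases}$$

The *determinised system* has state space $MX$. The $a$-successor of $S\in MX$ is

$$S_a=\Big\{\sum_x\Delta(x)\,\Theta_x\ \Big|\ \Delta\in S,\ \ \Theta_x\in\bar t(x)(a)\text{ for all }x\Big\},\tag{1}$$

and the output of $S$ is the closed interval of the masses of its elements. The *may-must trace semantics* returns the output reached after reading a word:

$$[\![S]\!](\varepsilon)=\{\langle\Delta,1\rangle\mid\Delta\in S\},\qquad [\![S]\!](aw)=[\![S_a]\!](w).\tag{2}$$

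For $x\in X$ we put $[\![x]\!]=[\![\{\delta_x\}]\!]$, where $\delta_x$ is the Dirac distribution.

**Example 2.1.** Let $X=\{x,z\}$, with $t(x)(a)=\{\delta_x,\ \frac12\delta_x+\frac12\delta_z\}$, $t(z)(b)=\{\delta_x\}$, and no other transitions. Reading $aab$ from $\{\delta_x\}$ leads to the set of all $(1-p)q\,\delta_x$ with $p,q\in[0,\frac12]$. Hence $[\![x]\!](aab)=[0,\frac12]$.

## 3. Monads and determinisation

In [BSV22] the semantics is defined through the monad $C$ of nonempty, finitely generated convex sets of distributions (see also [Jac08, HHOS18]). We unfold that definition here.

The unit of $C$ is $\eta(x)=\{\delta_x\}$, and $Cf(S)=\{f_*\Delta\mid\Delta\in S\}$. The multiplication is $\mu(\mathcal S)=\bigcup_{\Phi\in\mathcal S}\sum_U\Phi(U)\,U$, with sums and scalar multiples of sets taken elementwise. A convex set $U$ satisfies $pU+qU=(p+q)U$ for $p,q\ge0$. So the extension $f^\sharp=\mu\circ Cf$ of a map $f\colon X\to CY$ is

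$$f^\sharp(S)=\Big\{\sum_x\Delta(x)\,\Theta_x\ \Big|\ \Delta\in S,\ \ \Theta_x\in f(x)\text{ for all }x\Big\}.\tag{3}$$

This set is convex by the same identity. It is generated by the finitely many sums in which $\Delta$ and the $\Theta_x$ are generators.

Termination is added by passing to the monad $C(\cdot+1)$, where $1=\{\star\}$. To extend a map for this monad, one sets $f(\star)=\{\delta_\star\}$ and applies (3). Omitting the weight of $\star$ identifies $C(X+1)$ with $MX$ and $\delta_\star$ with $0$. Hence $M$ is a monad whose extension is again given by (3).

The determinisation of [BSV22, Section 7] takes as its $a$-transition the extension of $x\mapsto\bar t(x)(a)$, which is (1). As its output it takes the extension of the constant map $\bar o\colon X\to M\{\bullet\}$, $\bar o(x)=\{\delta_\bullet\}$. A subdistribution on $\{\bullet\}$ is a number in $[0,1]$, so this extension sends $S$ to its set of masses. The map to the final coalgebra is then (2).

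## 4. From the determinised system to resolutions

**Definition 4.1.** A *resolution* $\mathcal R=(Y,\operatorname{corr},r)$ of $(X,t)$ consists of a set $Y$, a map $\operatorname{corr}\colon Y\to X$, and subdistributions $r(y)(a)$ on $Y$ such that

$$\operatorname{corr}_*r(y)(a)\in\bar t(\operatorname{corr}y)(a)\qquad\text{for all }y\in Y,\ a\in A.\tag{4}$$

It is *deterministic* if $\operatorname{corr}_*r(y)(a)$ lies in $t(\operatorname{corr}y)(a)$ whenever that set is nonempty.

Since $\operatorname{corr}_*$ preserves mass, (4) says that $r(y)(a)=0$ if $t(\operatorname{corr}y)(a)$ is empty, and that otherwise $r(y)(a)$ is a distribution whose image lies in $\operatorname{conv}t(\operatorname{corr}y)(a)$. These are exactly the randomized resolutions of [BSV22, Definition 8.1], with $0$ written for $\star$.

The probability $\operatorname{prob}_w(y)$ that $y$ performs $w$ in $\mathcal R$ is defined by

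$$\operatorname{prob}_\varepsilon(y)=1,\qquad \operatorname{prob}_{aw}(y)=\langle r(y)(a),\operatorname{prob}_w\rangle .$$

Let $P(x,w)$ be the set of these probabilities, taken over all resolutions and all their states $y$ with $\operatorname{corr}y=x$.

**Theorem 4.2 (Global/local correspondence).** *For every NPLTS $(X,t)$, every $x\in X$ and every $w\in A^*$,*

$$[\![x]\!](w)=[\,\inf P(x,w),\ \sup P(x,w)\,].$$

*Moreover, one deterministic resolution attains the suprema for all $x$ and $w$, and another attains all the infima.*

The theorem also determines the may semantics $[\![\cdot]\!]_B$ and the must semantics $[\![\cdot]\!]_T$. We recall their definitions, and derive the following corollary, in Section 5.2.

**Corollary 4.3.** *For all $x$ and $w$, we have $[\![x]\!]_B(w)=\sup P(x,w)$ and $[\![x]\!]_T(w)=\inf P(x,w)$.*

### 4.1. Proof of the correspondence

Define $u_w\colon X\to[0,1]$ by

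$$u_\varepsilon(x)=1,\qquad u_{aw}(x)=\max_{\Theta\in\bar t(x)(a)}\langle\Theta,u_w\rangle .$$

Fix a maximiser $\Theta_{x,a,w}$, taken from $t(x)(a)$ when this set is nonempty. We prove three claims by induction on $w$. Each holds for $w=\varepsilon$ by definition.

**Step 1.** *For all $S\in MX$, $\ \max[\![S]\!](w)=\max_{\Delta\in S}\langle\Delta,u_w\rangle$. In particular, $\max[\![x]\!](w)=u_w(x)$.*

Apply the induction hypothesis to $S_a$. The $\Theta_x$ in (1) are chosen independently and have nonnegative weights, so

$$\max[\![S]\!](aw)=\max_{\Theta\in S_a}\langle\Theta,u_w\rangle=\max_{\Delta\in S}\sum_x\Delta(x)\max_{\Theta_x\in\bar t(x)(a)}\langle\Theta_x,u_w\rangle=\max_{\Delta\in S}\langle\Delta,u_{aw}\rangle .$$

**Step 2.** *In every resolution, $\operatorname{prob}_w\le u_w\circ\operatorname{corr}$.*

The induction hypothesis and then (4) give

$$\operatorname{prob}_{aw}(y)\le\langle r(y)(a),u_w\circ\operatorname{corr}\rangle=\langle\operatorname{corr}_*r(y)(a),u_w\rangle\le u_{aw}(\operatorname{corr}y).$$

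**Step 3.** *There is a deterministic resolution on $Y=X\times A^*$, with $\operatorname{corr}$ the first projection, in which $\operatorname{prob}_w(x,w)=u_w(x)$ for all $x$ and $w$.*

Write $v'$ for the word $v$ without its first letter, with $\varepsilon'=\varepsilon$, and put

$$r(x,v)(a)=\sum_z\Theta_{x,a,v'}(z)\,\delta_{(z,v')}.$$

Its image under $\operatorname{corr}_*$ is $\Theta_{x,a,v'}$, so this defines a deterministic resolution. By the induction hypothesis,

$$\operatorname{prob}_{aw}(x,aw)=\sum_z\Theta_{x,a,w}(z)\operatorname{prob}_w(z,w)=\langle\Theta_{x,a,w},u_w\rangle=u_{aw}(x).$$

Together, the three steps give $\max[\![x]\!](w)=u_w(x)=\max P(x,w)$. Replacing $\max$ by $\min$ throughout, and reversing the inequalities in Step 2, gives $\min[\![x]\!](w)=\min P(x,w)$. As $[\![x]\!](w)$ is a closed interval, Theorem 4.2 follows. ∎

**Example 4.4.** In Example 2.1, the resolution of Step 3 started at $(x,aab)$ chooses $\delta_x$ for the first $a$ and $\frac12\delta_x+\frac12\delta_z$ for the second. It performs $aab$ with probability $\frac12$. Some memory is necessary: a resolution with $\operatorname{corr}=\mathrm{id}_X$ makes the same choice twice and achieves only $(1-p)p\le\frac14$.

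### 4.2. Fully probabilistic resolutions

In a *fully probabilistic resolution* $(Y,\operatorname{corr},r)$, each state has at most one transition. Either $r(y)=\star$, or $r(y)=(a,\Delta)$ with $\Delta\in\mathcal DY$ and $\operatorname{corr}_*\Delta\in\operatorname{conv}t(\operatorname{corr}y)(a)$. Here $\operatorname{prob}_\varepsilon=1$, and $\operatorname{prob}_{aw}(y)$ is $\langle\Delta,\operatorname{prob}_w\rangle$ if $r(y)=(a,\Delta)$ and $0$ otherwise. Let $P_{fp}(x,w)$ be the analogue of $P(x,w)$ for these resolutions. Its suprema define randomized $\sqcup$-trace equivalence, and the proof above also yields [BSV22, Proposition 8.13].

**Proposition 4.5.** *For all $x$ and $w$, $\ \sup P_{fp}(x,w)=\sup P(x,w)$.*

*Proof.* We show that the left side is $u_w(x)$. Step 2 applies unchanged if $y$ has an $a$-transition, and otherwise $\operatorname{prob}_{aw}(y)=0\le u_{aw}(\operatorname{corr}y)$. In Step 3, keep at each state $(x,aw)$ only its $a$-transition, if it has one, and keep none at $(x,\varepsilon)$. The result is a fully probabilistic resolution, and the calculation in Step 3 uses no deleted transition. ∎

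## 5. Convex semilattices and may/must traces

The may and must semantics are defined by adding equations to a presentation of $M$. To make Corollary 4.3 self-contained, we prove the underlying presentation theorem [BSV22, Theorem 4.7] as well.

### 5.1. Presenting $C$

A *convex algebra* has binary operations $+_p$, for $p\in(0,1)$, satisfying

$$(x+_qy)+_pz=x+_{pq}\big(y+_{\frac{p(1-q)}{1-pq}}z\big),\qquad x+_py=y+_{1-p}x,\qquad x+_px=x.$$

We use the classical fact that $\mathcal DX$, with $\Delta+_p\Theta=p\Delta+(1-p)\Theta$, is the free convex algebra on $X$ [Sto49, Świ74]. That is, for each map $f$ from $X$ to a convex algebra $K$ there is a unique homomorphism $\hat f\colon\mathcal DX\to K$ with $\hat f(\delta_x)=f(x)$.

A *convex semilattice* is a convex algebra with an associative, commutative and idempotent operation $\oplus$ such that

$$(x\oplus y)+_pz=(x+_pz)\oplus(y+_pz).\tag{D}$$

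We order it by $x\le y$ iff $x\oplus y=y$, so that $\oplus$ is the join.

**Theorem 5.1.** *The monad $C$ is isomorphic to the monad of free convex semilattices.*

*Proof.* **The algebra.** Define $+_p$ elementwise on subsets of $\mathcal DX$. Then

$$\operatorname{conv}B+_p\operatorname{conv}B'=\operatorname{conv}(B+_pB').\tag{5}$$

Indeed, the left side is convex and contains $B+_pB'$. Conversely, convex combinations satisfy $(\sum_i\alpha_i\Delta_i)+_p(\sum_j\beta_j\Theta_j)=\sum_{i,j}\alpha_i\beta_j(\Delta_i+_p\Theta_j)$.

So $CX$ is closed under $+_p$. It is also closed under $S\oplus S'=\operatorname{conv}(S\cup S')$, the join for inclusion. The first two convex algebra laws hold elementwise, and the third holds by convexity. Law (D) is (5) with $B=S\cup S'$.

**Freeness.** Let $K$ be a convex semilattice and $f\colon X\to K$. By (D) and commutativity, each $+_p$ is monotone in both arguments. Hence $x,y\le z$ implies $x+_py\le z+_pz=z$, and the set $\{\Delta\mid\hat f(\Delta)\le z\}$ is convex for every $z\in K$. It follows that $\hat f(B)$ and $\hat f(\operatorname{conv}B)$ have the same upper bounds. So $f^*(S)=\sup\hat f(S)$ exists for every $S\in CX$, and

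$$f^*(\operatorname{conv}B)=\bigoplus_{\Delta\in B}\hat f(\Delta)\qquad\text{for all finite nonempty }B.$$

Applied to $\{\delta_x\}$, this formula gives $f^*\circ\eta=f$. Applied to $B\cup B'$, it shows that $f^*$ preserves $\oplus$. Applied to $B+_pB'$, it shows by (5) and (D) that $f^*$ preserves $+_p$. The extension is unique because the sets $\eta(x)$ generate $CX$: they give all singletons through the $+_p$, and these give all of $CX$ through $\oplus$.

**The monad.** For $K=CY$, formula (3) says that $f^\sharp(S)=\bigcup_{\Delta\in S}\hat f(\Delta)$. This union belongs to $CY$, so it is the least upper bound $f^*(S)$. Thus $\eta$ is the insertion of generators and $f^\sharp$ is the homomorphic extension. These data determine a monad, which proves the theorem. ∎

**Remark 5.2.** We claim no novelty for the freeness argument. Convex semilattices are *modals* in the sense of Romanowska and Smith [RS85], and both the monotonicity argument and the construction of free modals from finitely generated subalgebras belong to their theory. See [Kur87] for a monadic account. A proof of Theorem 5.1 through unique bases appears in [BSV21], and related presentations are obtained from weak distributive laws in [BS22].

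### 5.2. Termination as bottom or top

By Theorem 5.1, $M=C(\cdot+1)$ is the monad of free convex semilattices with a constant $\star$. Adding one of the equations

$$\text{(B)}\quad x\oplus\star=x,\qquad\qquad\text{(T)}\quad x\oplus\star=\star$$

gives quotient monads $M_B$ and $M_T$, with quotient maps $q^B$ and $q^T$. The *may semantics* $[\![\cdot]\!]_B$ is obtained by determinising $q^B\circ\bar t$ and $q^B\circ\bar o$ as in Section 3, using the extension of $M_B$. Its values lie in $M_B\{\bullet\}$. The *must semantics* $[\![\cdot]\!]_T$ is defined in the same way from $M_T$.

The algebra $M\{\bullet\}$ consists of the closed subintervals of $[0,1]$, with $\star=[0,0]$. The next lemma identifies both of its quotients with $[0,1]$, as in [BSV22, Section 5].

**Lemma 5.3.** *The map $q^B$ identifies two intervals exactly when their upper endpoints agree, and $q^T$ exactly when their lower endpoints agree.*

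*Proof.* The upper endpoint is a homomorphism onto $([0,1],\max,+_p,0)$. This algebra satisfies (B), so the homomorphism factors through $q^B$. Conversely, (B) identifies $[l,u]$ with $[l,u]\oplus\star=[0,u]$.

Likewise, the lower endpoint is a homomorphism onto $([0,1],\min,+_p,0)$, which satisfies (T). Conversely, (T) identifies $[0,1]=[1,1]\oplus\star$ with $\star$. It therefore identifies $[l,u]=l\,[1,1]+(u-l)[0,1]+(1-u)\star$ with $[l,l]$. ∎

*Proof of Corollary 4.3.* Let $q$ be either quotient map. For $f\colon X\to MY$ we have $q\circ f^\sharp=(q\circ f)^\sharp\circ q$, since both sides are homomorphisms that agree on generators. So $q$ commutes with the determinised transitions and outputs, and

$$[\![x]\!]_B(w)=q^B\big([\![x]\!](w)\big),\qquad[\![x]\!]_T(w)=q^T\big([\![x]\!](w)\big).$$

Now apply Lemma 5.3 and Theorem 4.2. ∎

## 6. Conclusion

The global and the local trace semantics agree because their endpoints obey the same backward recursion. This proves the correspondence for arbitrary sets of states and labels and for arbitrary randomized resolutions. It also shows that an optimal scheduler needs no randomisation, and no memory beyond the unread part of the word. The original proof establishes along the way that every reachable subdistribution is realised by a resolution. We have not reproved that intermediate fact, since the correspondence and its corollaries do not require it.

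## References

- **[BDL14]** M. Bernardo, R. De Nicola, M. Loreti. Revisiting trace and testing equivalences for nondeterministic and probabilistic processes. *Log. Methods Comput. Sci.* 10(1), 2014. arXiv:1402.5365.
- **[Bel57]** R. Bellman. *Dynamic Programming*. Princeton University Press, 1957.
- **[BS22]** F. Bonchi, A. Santamaria. Convexity via weak distributive laws. *Log. Methods Comput. Sci.* 18(4):8, 2022. arXiv:2108.10718.
- **[BSV21]** F. Bonchi, A. Sokolova, V. Vignudelli. Presenting convex sets of probability distributions by convex semilattices and unique bases. *CALCO*, 2021. arXiv:2005.01670.
- **[BSV22]** F. Bonchi, A. Sokolova, V. Vignudelli. The theory of traces for systems with nondeterminism, probability, and termination. *Log. Methods Comput. Sci.* 18(2):21, 2022. arXiv:1808.00923.
- **[DGMZ07]** Y. Deng, R. van Glabbeek, C. Morgan, C. Zhang. Scalar outcomes suffice for finitary probabilistic testing. *ESOP*, 2007.
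- **[HHOS18]** G. van Heerdt, J. Hsu, J. Ouaknine, A. Silva. Convex language semantics for nondeterministic probabilistic automata. *ICTAC*, 2018. arXiv:1805.11550.
- **[Jac08]** B. Jacobs. Coalgebraic trace semantics for combined possibilitistic and probabilistic systems. *CMCS*, 2008.
- **[KR16]** B. Klin, J. Rot. Coalgebraic trace semantics via forgetful logics. *Log. Methods Comput. Sci.* 12(4), 2016. arXiv:1611.05183.
- **[Kur87]** A. Kurpiel. A monadic approach to the modal theory. *Demonstratio Math.* 20(1–2), 1987.
- **[MM05]** A. McIver, C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.
- **[Put94]** M. L. Puterman. *Markov Decision Processes: Discrete Stochastic Dynamic Programming*. Wiley, 1994.
- **[RJL21]** J. Rot, B. Jacobs, P. B. Levy. Steps and traces. *J. Logic Comput.* 31(6), 2021. arXiv:2004.05400.
- **[RS85]** A. B. Romanowska, J. D. H. Smith. *Modal Theory: An Algebraic Approach to Order, Geometry, and Convexity*. Heldermann, 1985.
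- **[SBBR10]** A. Silva, F. Bonchi, M. Bonsangue, J. Rutten. Generalizing the powerset construction, coalgebraically. *FSTTCS*, 2010.
- **[Sto49]** M. H. Stone. Postulates for the barycentric calculus. *Ann. Mat. Pura Appl.* 29, 1949.
- **[Świ74]** T. Świrszcz. Monadic functors and convexity. *Bull. Acad. Polon. Sci.* 22, 1974.
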